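\documentclass[journal,onecolumn,12pt]{IEEEtran}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\gf}{{\mathrm{GF}}}
\newcommand{\Tr}{{\mathrm{Tr}}}
\newcommand{\tr}{{\mathrm{tr}}}
\newcommand{\wt}{{\mathrm{wt}}}
\newcommand{\cl}{{\mathrm{cl}}}
\newcommand{\Nm}{{\mathrm{Nm}}}
\newcommand{\Pic}{{\mathrm{Pic}}}
\newcommand{\Fr}{{\mathrm{Fr}}}
\newcommand{\C}{{\mathcal{C}}}
\newcommand{\cD}{{\mathcal{D}}}
\newcommand{\cG}{{\mathcal{G}}}
\newcommand{\cI}{{\mathcal{I}}}
\newcommand{\cN}{{\mathcal{N}}}
\newcommand{\cO}{{\mathcal{O}}}
\newcommand{\cT}{{\mathcal{T}}}
\newcommand{\fa}{{\mathfrak{a}}}
\newcommand{\fp}{{\mathfrak{p}}}
\newcommand{\bc}{{\mathbf{c}}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}{Example}

\begin{document}

\title{Linear Codes from the Helleseth--Gong Difference Sets}
\author{Claude}
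\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ding showed that the Helleseth--Kumar--Martinsen difference set in $\gf(3^{3h})$ defines a three-weight ternary code when $h$ is odd. In this paper, the weight distribution is determined for the whole Helleseth--Gong family, to which that difference set belongs. The alphabet may be any finite field of odd order, and the dimension is $nh$, where $n\ge 3$ is odd and $h$ is arbitrary. The multiplicities are expressed by class numbers of quadratic orders over a polynomial ring. For $n=3$ there are at most six nonzero weights, and the formula reduces to point counts on elliptic curves. In particular, Ding's code has exactly five nonzero weights for every even $h$, with multiplicities in closed form. The three-weight codes in the family are classified.
\end{abstract}

\section{Introduction}\label{sec-intro}

Let $q$ be a power of an odd prime $p$, and let $\Tr$ be the trace from $\gf(q^m)$ to $\gf(q)$. A subset $D$ of $\gf(q^m)$ is the \emph{defining set} of the linear code
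$$
\C_D=\{\bc_b=(\Tr(bx))_{x\in D}: b\in\gf(q^m)\}
$$
over $\gf(q)$. We write $A_w$ for the number of codewords of Hamming weight $w$, and call $\sum_w A_wZ^w$ the weight enumerator.

Ding \cite{Ding15} studied $\C_D$ for defining sets related to $2$-designs. One of them is the Helleseth--Kumar--Martinsen difference set \cite{HKM}, which consists of one element from each pair $\pm x$ of nonzero solutions in $\gf(3^{3h})$ of
\begin{equation}\label{eqn-HKM}
\Tr(x+x^\ell)=0,\qquad \ell=3^{2h}-3^h+1.
\end{equation}
For odd $h$, he proved that the nonzero weights of $\C_D$ are $3^{3h-2}$ and $3^{3h-2}\pm3^{2h-2}$, and found their multiplicities \cite[Theorem 15]{Ding15}. His argument needs $-1$ to be a nonsquare, and for even $h$ he only remarked that more weights appear. Xiang \cite{Xiang} treated the complement of $D$, again for odd $h$. Xia and Li \cite{XiaLi} obtained three-weight ternary codes from the related defining sets $\{x:\Tr(x^d)=a\}$.

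The difference set (\ref{eqn-HKM}) is the case $q=n=3$ of a family due to Helleseth and Gong \cite{HG}, which exists in $\gf(q^{nh})$ for all odd $q$, all odd $n\ge3$ and all $h\geq 1$. Our aim is to find the weight distribution of $\C_D$ with no restriction on $q$, $n$ or $h$. Theorem \ref{thm-main} does this by a class number formula. Corollary \ref{cor-weights} draws consequences for the minimum distance and the number of weights. Theorem \ref{thm-cubic} evaluates the formula for $n=3$, and Corollary \ref{cor-even} settles the even case of Ding's code.

A weight of $\C_D$ is governed by a sum of $q-1$ values of a Walsh transform. Three-valued Walsh transforms of Helleseth--Gong functions and their decimations were found in \cite{GHH,GHHL}. The distribution of single values is not enough here, since we need the joint distribution of the values at all scalar multiples of a point. We obtain it by matching field elements with ideal classes in such a way that these values become genus characters.

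\section{Mathematical foundations}

The following notation is fixed:
$$
n=2g+1\ge3,\qquad m=nh,\qquad e=q^h,\qquad K=\gf(e),\qquad F=\gf(e^n).
$$
Let $\sigma$ be any generator of the Galois group of $F/K$. For $x\in F$ we write $x_i=\sigma^i(x)$. The trace and norm from $F$ to $K$ are $T$ and $N$, and $\tr$ is the trace from $K$ to $\gf(q)$.

\subsection{Characters and quadratic forms}

Let $\eta$ be the quadratic character of $F$, with $\eta(0)=0$. As $n$ is odd, $\eta$ restricts to the quadratic character of $K$, and $\eta(x)=\eta(x_i)=\eta(N(x))$. Let $\psi$ be the canonical additive character of $K$. The Gauss sum $\cG=\sum_{x\in K}\psi(x^2)$ satisfies $\cG^2=\eta(-1)e$. If $H$ is a nondegenerate quadratic form in $r$ variables over $K$, then
\begin{equation}\label{eqn-gauss}
\sum_{x}\psi(cH(x))=\eta(c^r\det H)\,\cG^r\qquad(c\in K^*),
\end{equation}
and $H$ has $e^{r-1}$ zeros if $r$ is odd \cite[Chapters 5 and 6]{LN}.

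We shall apply this to the forms $T(ax^2)$, $a\in F^*$, and
$$
R(x)=T(xx_1).
$$
In the coordinates $x_0,\dots,x_{n-1}$ over $F$, their determinants are $N(a)$ and $2^{1-n}$. Both forms are therefore nondegenerate, and their determinants over $K$ have quadratic characters $\eta(a)$ and $1$, respectively.

\subsection{Ideal classes and genus characters}\label{sec-orders}

Let $k\in\{K,F\}$, and let $\delta\in k[X]$ be a polynomial of odd degree such that the leading coefficient of $-\delta$ is a square. Put $\cO=k[X][\sqrt\delta]$, and let $E$ be its field of fractions. The field $E$ has a single place at infinity, with residue field $k$. The \emph{pole order} of an element always refers to this place. It equals the degree of the norm $\Nm$ to $k(X)$. Since $\Nm(A+B\sqrt\delta)=A^2-\delta B^2$, every nonzero norm has a square leading coefficient.

By an \emph{ideal} we mean a nonzero finitely generated $\cO$-submodule of $E$. Let $\cI(\cO)$ be the set of classes $[I]$ of ideals modulo $E^*$. The classes of invertible ideals form the finite group $\Pic(\cO)$. For $k=K$ its order is the \emph{class number} $\cl(\delta)$. We use three standard facts.
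\begin{itemize}
\item If $\theta I=I$, then $\theta$ is a unit of the maximal order, so $\theta\in k^*$.
\item Every ideal is invertible over its ring of multipliers. Hence $\cI(\cO)$ is the disjoint union of the groups $\Pic(k[X][\sqrt{\delta/d^2}])$, where $d$ is monic and $d^2\mid\delta$.
\item Every class in $\Pic(\cO)$ contains an integral ideal prime to $\delta$.
\end{itemize}

For an ideal $I$, let $\cN(I)\in k(X)$ be the determinant of a $k[X]$-basis of $I$ with respect to $1,\sqrt\delta$, scaled to have leading coefficient $1$. Put
$$
\varphi_I(\xi)=\Nm(\xi)/\cN(I)\qquad(\xi\in I).
$$
Up to a constant factor, $\varphi_I(\xi)$ is $\det(\xi,\sqrt\delta\,\xi)$ computed in a basis of $I$. The latter is a binary quadratic form over $k[X]$ of discriminant $4\delta$. If $\lambda\in k$ is a root of $\delta$, this form has rank at most one at $X=\lambda$. Thus $\eta(\varphi_I(\xi)(\lambda))$ takes at most one nonzero value as $\xi$ runs over $I$. We denote this value by $\gamma_\lambda(I)$, and put $\gamma_\lambda(I)=0$ if there is none. It depends only on $[I]$, because norms have square leading coefficients. It does not change when scalars are extended from $K$ to $F$.

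The next lemma is the part of classical genus theory that we need.

\begin{lemma}\label{lem-genus}
\begin{enumerate}
\item If $\fa$ is invertible, then $\gamma_\lambda(\fa)\neq0$ and $\gamma_\lambda(\fa I)=\gamma_\lambda(\fa)\gamma_\lambda(I)$ for every ideal $I$.
\item Let $U\subseteq k$ be a nonempty set of roots of $\delta$, and let $\Pi_U=\prod_{\lambda\in U}(\lambda-X)$. The character $\prod_{\lambda\in U}\gamma_\lambda$ of $\Pic(\cO)$ is trivial if and only if $\delta\,\Pi_U$ is a square in $k(X)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The ideal $\fa$ becomes principal after localisation at any prime of $k[X]$. Hence $\cN(\fa I)=\cN(\fa)\cN(I)$. Let $\alpha\in\fa$ be a generator at $X-\lambda$. Then $\varphi_\fa(\alpha)(\lambda)\ne0$, the set $\alpha I$ maps onto $\fa I/(X-\lambda)\fa I$, and $\varphi_{\fa I}(\alpha\xi)=\varphi_\fa(\alpha)\varphi_I(\xi)$. This proves the first part.

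The group $\Pic(\cO)$ is generated by the primes $\mathfrak q$ above those monic irreducible $\pi\nmid\delta$ that split in $E$. For such a prime, $\varphi_{\mathfrak q}(\pi)=\pi$. As $\pi(\lambda)$ is the norm of $\lambda-X$ from $k[X]/(\pi)$ to $k$, we have
\begin{equation}\label{eqn-symbol}
\gamma_\lambda(\mathfrak q)=\eta(\pi(\lambda))=\left(\frac{\lambda-X}{\pi}\right),
\end{equation}
where the right side is the quadratic residue symbol. So the character is trivial exactly when all these $\pi$ also split in the quadratic field $k(X)(\sqrt{\Pi_U})$. By the Chebotarev density theorem \cite[Chapter 9]{Rosen}, this happens exactly when that field is $E$.
\end{proof}

\section{The construction of the linear codes}

\subsection{The defining sets}

If $z_2=-z$, then $z=z_{2n}=-z$. Hence $z\mapsto z_1+z_{-1}$ is a $K$-linear bijection of $F$, and a quadratic form $Q$ is defined by
$$
Q(z_1+z_{-1})=R(z).
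$$
The inverse of $y=z_1+z_{-1}$ is $z=\frac12\sum_{j=0}^{n-1}(-1)^jy_{2j+1}$, and $R(z)=\frac12T(yz)$. Therefore
$$
Q(y)=\frac{(-1)^g}{2}\,T\Big(\frac{y^2}{2}+\sum_{i=1}^g(-1)^iyy_{2i}\Big).
$$

If $y^2$ or $yy_1$ lies in $K$, then $y_2=y$ and so $y\in K$. It follows that each of the homomorphisms $(c,y)\mapsto cy^2$ and $(c,y)\mapsto cyy_1$ from $K^*\times F^*$ to $F^*$ has kernel $\{(y^{-2},y):y\in K^*\}$ and is onto. We may thus define $f:F\to K$ by $f(0)=0$ and one of the rules
$$
f(cy^2)=cQ(y)\quad\mbox{(type I)},\qquad\qquad f(cyy_1)=cQ(y)\quad\mbox{(type II)}.
$$
Up to a constant factor, type I is the function of Helleseth and Gong \cite{HG}, and type II is a decimation of it. A decimation can change the code, so we treat both. In either case $f(cx)=cf(x)$ for $c\in K$.

From now on, $D$ is a set of representatives of
$$
\{x\in F^*:\tr(f(x))=0\}/\gf(q)^*.
$$
The weights of $\C_D$ do not depend on the representatives. These cosets form a difference set with Singer parameters in $F^*/\gf(q)^*$ \cite{HG,No}, although our proofs do not use this.

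For $n=3$ and $\sigma(x)=x^e$, the function of type II is $\frac14T(2x-x^\ell)$ with $\ell=e^2-e+1$. In characteristic $3$ this is $-T(x+x^\ell)$. Taking $q=3$ gives the set (\ref{eqn-HKM}).

\subsection{The weights and the Walsh transform}

For $b\in F$, let
$$
\hat f(b)=\sum_{x\in F}\psi(f(x)-T(bx)).
$$
Put $y'=y$ for type I and $y'=y_1$ for type II. Then
\begin{equation}\label{eqn-walshQ}
(e-1)\hat f(b)=\sum_{c\in K^*}\sum_{y\in F}\psi\big(c(Q(y)-T(byy'))\big).
\end{equation}
As $Q$ is nondegenerate and $n$ is odd, (\ref{eqn-gauss}) gives $\hat f(0)=0$. By orthogonality and the homogeneity of $f$, the equation $\tr(f(x))=0$ has $q^{m-1}$ solutions. For $b\neq0$, the number of these with $\Tr(bx)=0$ is
$$
q^{m-2}+(q-1)q^{-2}\sum_{\lambda\in\gf(q)^*}\hat f(\lambda b).
$$
Hence $|D|=(q^{m-1}-1)/(q-1)$ and
\begin{equation}\label{eqn-weight}
\wt(\bc_b)=q^{m-2}-q^{-2}\sum_{\lambda\in\gf(q)^*}\hat f(\lambda b)\qquad(b\ne0).
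\end{equation}

\section{Linear codes from the Helleseth--Gong difference sets}

\subsection{The weight distribution}

Let $\Lambda=\gf(q)^*$ if $f$ has type II and $h$ is even. In all other cases, let $\Lambda$ be the group of nonzero squares of $\gf(q)$. Every element of $\Lambda$ is a square in $K$. Put
$$
\rho=|\Lambda|,\qquad w_j=q^{m-2}-j\,q^{(m+h)/2-2}\quad(j\in\mathbb Z).
$$
Let $\cD$ be the set of polynomials
$$
\Delta=P^2-4\nu X^n,\qquad P\in K[X],\quad \deg P\le g,\quad P(0)=1,\quad \nu\in K,\quad \eta(\nu)=1.
$$
Note that $\Delta$ determines $P$ and $\nu$. Write $\Delta$ as a square times a squarefree polynomial $\Delta_0$ with $\Delta_0(0)=1$, and let $s=\deg\Delta_0$, which is odd. We call $\Delta$ \emph{special} if all $s$ roots of $\Delta_0$ lie in $\Lambda$.

For monic $d\in K[X]$ with $d^2\mid\Delta$, define
$$
t=|\{\lambda\in\Lambda:\Delta(\lambda)=0,\ d(\lambda)\ne0\}|,\qquad
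\kappa=\begin{cases}\prod_{\Delta_0(\lambda)=0}\eta(d(\lambda))&\mbox{if $\Delta$ is special,}\\ 0&\mbox{otherwise,}\end{cases}
$$
and
$$
G_{\Delta,d}(Z)=2^{-t}\Big((Z+Z^{-1})^t+\kappa\,(Z-Z^{-1})^s(Z+Z^{-1})^{t-s}\Big).
$$
This is a Laurent polynomial, since $\kappa\neq0$ implies $t\ge s$.

\begin{theorem}\label{thm-main}
Let $q$ be any odd prime power, $n\ge3$ any odd integer and $h$ any positive integer, and let $f$ be of either type. Then $\C_D$ is a $[(q^{m-1}-1)/(q-1),\,m]$ code over $\gf(q)$, and each nonzero weight is a $w_j$ with $|j|\le\min(n,\rho)$. For $j\ne0$, the multiplicity $A_{w_j}$ is the coefficient of $Z^j$ in
\begin{equation}\label{eqn-main}
\frac{q-1}{\rho}\sum_{\Delta\in\cD}\ \sum_{\substack{d\ \mathrm{monic}\\ d^2\mid\Delta}}\cl(\Delta/d^2)\,G_{\Delta,d}(Z).
\end{equation}
The remaining nonzero codewords have weight $w_0$.
\end{theorem}

In particular, the weight distribution does not depend on $\sigma$, and for odd $h$ it is the same for both types. The proof rests on three lemmas. The first two express $\hat f$ through a matrix of order two, and the third counts the matrices with a given characteristic polynomial.

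For $b\in F^*$, define a $\sigma$-semilinear map on $F[X]^2$, where $\sigma$ fixes $X$, by
$$
\Phi_b(v)=\begin{pmatrix}0&-bX\\1&1\end{pmatrix}\sigma(v).
$$
Its $n$th power $M_b$ is $F[X]$-linear. Let $C_{i,i-2}=C_{i,i-1}=1$ and $C_{i,j}=C_{i,j-1}-b_jXC_{i,j-2}$ for $j\geq i$. Induction on the number of factors gives
$$
M_b=\begin{pmatrix}0&-b_0X\\1&1\end{pmatrix}\cdots\begin{pmatrix}0&-b_{n-1}X\\1&1\end{pmatrix}
=\begin{pmatrix}-bXC_{2,n-2}&-bXC_{2,n-1}\\ C_{1,n-2}&C_{1,n-1}\end{pmatrix}.
$$
The lower left entry $u_b=C_{1,n-2}$ has degree $g$ and leading coefficient $(-1)^gb_1b_3\cdots b_{n-2}$. The upper right entry is $-bX\sigma(u_b)$. The trace $P_b$ has degree at most $g$ and constant term $1$, and it lies in $K[X]$ because $M_b$ commutes with $\Phi_b$. The determinant is $N(b)X^n$. Put
$$
\Delta_b=P_b^2-4N(b)X^n,\qquad
\epsilon(b)=\begin{cases}\eta((-1)^gu_b(1))&\mbox{if }\Delta_b(1)=0,\\0&\mbox{otherwise.}\end{cases}
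$$
Then $\Delta_b\in\cD$ if and only if $b$ is a square. For $\lambda\in K^*$ we have $M_{\lambda b}(1)=M_b(\lambda)$. If $\Delta_b(\lambda)=0$, then $M_b(\lambda)$ is a scalar matrix if and only if $u_b(\lambda)=0$.

For $z\in F^*$, set
\begin{equation}\label{eqn-beta}
\beta=\frac{z}{z+z_{-2}},\qquad b(z)=\beta_1(1-\beta).
\end{equation}

\begin{lemma}\label{lem-support}
The map $z\mapsto b(z)$ is a bijection from $\{z:R(z)\ne0\}/K^*$ onto $\{b\in F^*:\epsilon(b)\ne0\}$, and these sets have $e^{n-1}$ elements. Moreover,
$$
\epsilon(b(z))=\eta((-1)^gR(z)),\qquad P_{b(z)}(1)=2N(\beta).
$$
\end{lemma}

\begin{proof}
Put $X=1$ throughout. The line spanned by $(1,0)^{\mathsf T}$ is not stable under $\Phi_b$. For $\beta\in F$, the line spanned by $(\beta-1,1)^{\mathsf T}$ is stable if and only if $b=\beta_1(1-\beta)$. In that case it is an eigenline of $M_b$ with eigenvalue $N(\beta)$, and the other eigenvalue is $N(1-\beta)$.

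Let $\beta$ and $b=b(z)$ be as in (\ref{eqn-beta}). Then $\beta/(1-\beta)=z/z_{-2}$ has norm $1$, so $\Delta_b(1)=0$ and $P_b(1)=2N(\beta)$. The recurrence gives, by induction on $j\geq0$,
$$
C_{1,j}-(1-\beta_{j+1})C_{1,j-1}=\beta_1\cdots\beta_{j+1}.
$$
After division by $\prod_{i=1}^{j+1}(1-\beta_i)$, the right side becomes $z_{j+1}z_j/(zz_{-1})$. Summing over $0\le j\le n-2$, we obtain
$$
u_b(1)=\frac{R(z)}{zz_{-1}}\prod_{i=1}^{n-1}(1-\beta_i).
$$
A product of an even number of conjugates is a square. This proves the formula for $\epsilon(b(z))$.

Conversely, let $\epsilon(b)\neq0$. Then $M_b$ is not scalar and has a double eigenvalue in $K$. Its unique eigenline is stable under $\Phi_b$. So there is exactly one $\beta$ with $b=\beta_1(1-\beta)$, and it satisfies $N(\beta)=N(1-\beta)$. By Hilbert's Theorem 90 for the generator $\sigma^{-2}$, we have $\beta/(1-\beta)=z/z_{-2}$ for a $z$ that is unique up to $K^*$. This gives the bijection. Finally, $R$ is nonzero on $e^n-e^{n-1}$ elements, which form $e^{n-1}$ classes.
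\end{proof}

The following lemma recovers the three-valued property (compare \cite{GHH,GHHL}) and identifies the sign of each value.

\begin{lemma}\label{lem-walsh}
For type II, $\hat f(b)=e^{g+1}\epsilon(b)$ for all $b\in F^*$. For type I and all $a\in F^*$,
$$
\hat f(a)+\hat f(-a)=e^{g+1}\eta(P_b(1))\,\epsilon(b),\qquad\mbox{where } b=4aa_{-1}.
$$
\end{lemma}

\begin{proof}
If $y=x_1+x_{-1}$, then $T(yv)-R(v)=Q(y)-R(v-x)$. Hence (\ref{eqn-gauss}) and (\ref{eqn-walshQ}) yield
\begin{equation}\label{eqn-double}
(e-1)\hat f(a)=\cG^{-n}\sum_{c\in K^*}\eta(-c)\sum_{y,v\in F}\psi\big(cT(yv-vv_1-ayy')\big).
\end{equation}
Fix $z$ with $R(z)\ne0$, and let $\beta$ and $b=b(z)$ be as in (\ref{eqn-beta}).

For type II, take $a=b$ and replace $v$ by $v+\beta_1y_1$. The trace in (\ref{eqn-double}) becomes
$$
T\big(y((1-\beta)v-\beta v_{-2})\big)-R(v).
$$
The coefficient of $y$ vanishes exactly for $v\in Kz$. So the inner sum is $e^n\eta(-cR(z))\cG$, and
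$$
\hat f(b)=e^n\cG^{1-n}\eta(R(z))=e^{g+1}\epsilon(b).
$$
By Lemma \ref{lem-support}, these values contribute $e^{n-1}e^{n+1}$ to Parseval's identity $\sum_b|\hat f(b)|^2=e^{2n}$. Thus $\hat f$ vanishes everywhere else.

For type I, put $x=1/z$ and $2a=x/(x_1+x_{-1})$. Since $\beta=x_{-2}/(x+x_{-2})$, we have $4aa_{-1}=b$ and $N(2a)=N(\beta)$. In particular, $\eta(a)=\eta(P_b(1))$. Completing the square in $y$ in (\ref{eqn-double}) and then putting $v=x\xi$ gives
$$
(e-1)\hat f(a)=\eta(a)\sum_{c\in K^*}\sum_{v\in F}\psi\Big(cT\Big(\frac{v^2}{4a}-vv_1\Big)\Big)
=\eta(a)\sum_{c\in K^*}\sum_{\xi\in F}\psi\big(cH(\xi_1-\xi)\big),
$$
where $H(y)=\frac12T(xx_1y^2)$. The map $\xi\mapsto\xi_1-\xi$ is $e$-to-one onto $\ker T$, and $\ker T$ is the orthogonal complement of $zz_1$ with respect to $H$. Now $\eta(\det H)=\eta(2)$ and $H(zz_1)=R(z)/2$. The restriction of $H$ to $\ker T$ is therefore nondegenerate, and its determinant has character $\eta(R(z))$. By (\ref{eqn-gauss}),
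$$
\hat f(a)=e\,\eta(aR(z))\,\cG^{n-1}=e^{g+1}\eta(P_b(1))\,\epsilon(b).
$$
We have found one such $a$ for each $b$ with $\epsilon(b)\neq0$. Parseval's identity shows again that $\hat f$ vanishes elsewhere. The assertion follows, because $a\mapsto4aa_{-1}$ maps $F^*$ onto the nonzero squares with fibres $\{\pm a\}$.
\end{proof}

For $\sigma(x)=x^e$, the equality of cardinalities in the next lemma is an instance of the class number formula for an isogeny class of Drinfeld modules of rank two \cite{Gekeler}; see also \cite[Proposition A.2]{deVries}. The use of ideal classes is borrowed from that theory. We give a direct proof, as we need every $\sigma$ and a bijection that preserves the signs.

\begin{lemma}\label{lem-classes}
Let $\Delta\in\cD$ and $\cO=K[X][\sqrt\Delta]$. There is a bijection $b\mapsto[I_b]$ from $\{b\in F^*:\Delta_b=\Delta\}$ onto $\cI(\cO)$ such that $\epsilon(\lambda b)=\gamma_\lambda(I_b)$ for every root $\lambda\in K$ of $\Delta$.
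\end{lemma}

\begin{proof}
Let $\Delta=P^2-4\nu X^n$ and $Y=(P+\sqrt\Delta)/2$, so that $Y^2-PY+\nu X^n=0$. Let $\cO_F=F[X][Y]$, and let $E\subset E_F$ be the fields of fractions of $\cO$ and $\cO_F$. Extend $\sigma$ to $E_F$ by fixing $X$ and $Y$. The pole orders of $X$ and $Y$ are $2$ and $n$. As $P(0)=1$, the ideal $(X)$ is the product of the distinct primes $\fp=(X,Y)$ and $(X,Y-1)$. Thus $\fp$ is invertible, and $\fp^n=(Y)$. Put
$$
\cT=\{[V]\in\cI(\cO_F):[\sigma V]=[\fp V]\}.
$$

\emph{Step 1: each $b$ gives a class in $\cT$.}
Let $\Delta_b=\Delta$, and let $V_b$ be $F[X]^2$ with $Y$ acting as $M_b$. This is a torsion-free $\cO_F$-module of rank one, which we identify with an ideal. Since $\Phi_b$ commutes with $X$ and $Y$, it has the form $\theta\sigma$ with $\theta\in E_F^*$. Its image has codimension one over $F$ and contains $XV_b$ and $YV_b$. The subspace $\fp V_b$ also has codimension one. Hence $\Phi_bV_b=\fp V_b$ and $[V_b]\in\cT$.

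Let $v=(1,0)^{\mathsf T}$. Then $\varphi_{V_b}(v)$ is a constant multiple of $\det(v,M_bv)=u_b$. Both $\varphi_{V_b}(v)$ and $(-1)^gu_b$ have square leading coefficients, the latter because $b$ is a square. Therefore
$$
\gamma_\lambda(V_b)=\eta((-1)^gu_b(\lambda))=\epsilon(\lambda b)
$$
if $u_b(\lambda)\ne0$. If $u_b(\lambda)=0$, then $M_b(\lambda)$ is scalar and all three terms are zero.

\emph{Step 2: each class in $\cT$ comes from exactly one $b$.}
Let $[V]\in\cT$, and choose $\Phi=\theta\sigma$ with $\Phi V=\fp V$. Then $\Phi^n$ is multiplication by the norm of $\theta$ to $E$, and $\Phi^nV=YV$. So $\Phi^n\in K^*Y$. Multiplying $\theta$ by a constant, we arrange that $\Phi^n=Y$. The conditions $\Phi V=\fp V$ and $\Phi^n=Y$ determine $\theta$ up to a factor $\mu\in F^*$ with $N(\mu)=1$. They also show that $\theta$ has pole order $1$.

Let $v$ be a nonzero element of $V$ of least pole order. It is unique up to $F^*$. The elements $v,\Phi v,\Phi^2v,\dots$ have consecutive pole orders, so they form an $F$-basis of $V$. The same holds for $v,\Phi v,Xv,X\Phi v,\dots$, so $v,\Phi v$ is an $F[X]$-basis. The element $Xv$ lies in $\Phi V$ and has the same pole order as $\Phi^2v$. Hence
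$$
\Phi^2v=c\,\Phi v-bXv\qquad\mbox{with } c\in F,\ b\in F^*.
$$
The trace of $\Phi^n$ at $X=0$ is $N(c)$, so $N(c)=P(0)=1$. Replacing $\Phi$ by $\mu\Phi$ replaces $c$ by $\mu_1c$. For the given $v$, there is thus exactly one admissible $\Phi$ with $c=1$. In the basis $v,\Phi v$ this map is $\Phi_b$. Consequently $\Delta_b=\Delta$ and $V\cong V_b$.

Replacing $v$ by $av$, $a\in F^*$, replaces this $\Phi$ by $a\Phi a^{-1}$ and leaves $b$ unchanged. Any isomorphism $V_{b'}\to V$ carries $\Phi_{b'}$ to an admissible $\Phi$, and carries $(1,0)^{\mathsf T}$ to a $v$ for which $v,\Phi v$ is an $F[X]$-basis. Such a $v$ has least pole order. Hence $b'=b$.

\emph{Step 3: translation to the classes fixed by $\sigma$.}
Complete the affine curve $Y^2-PY+\nu X^n=0$ by a smooth point at infinity. Its generalised Jacobian is a smooth connected commutative algebraic group over $K$, whose groups of points over $K$ and $F$ are $\Pic(\cO)$ and $\Pic(\cO_F)$ \cite[Chapters 8 and 9]{BLR}. Lang's theorem \cite{Lang} states that $x\mapsto\Fr(x)-x$ is surjective on the geometric points of such a group, where $\Fr$ is the Frobenius map over $K$.

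Write $\sigma=\Fr^r$ on $F$, and let $rr'\equiv1\pmod n$. Choose $x$ with $\Fr(x)-x=r'[\fp]$. The point $[\fp]$ is $K$-rational and $n[\fp]=0$. It follows that $\Fr^n(x)=x$ and $\sigma(x)-x=[\fp]$. Let $\fa$ be an invertible ideal of $\cO_F$ in the class $(n+1)x$. Then $[\sigma\fa]=[\fp\fa]$. Since $n+1$ is even, $\gamma_\lambda(\fa)=1$ for every $\lambda$. By Lemma \ref{lem-genus}, the map $[V]\mapsto[\fa^{-1}V]$ is a bijection from $\cT$ onto the set of $\sigma$-fixed classes that preserves every $\gamma_\lambda$.

\emph{Step 4: descent to $K$.}
It remains to show that extension of scalars maps $\cI(\cO)$ bijectively onto the $\sigma$-fixed classes. Suppose that $\theta\sigma(V)=V$. The norm of $\theta$ to $E$ lies in $K^*$, and we may scale $\theta$ to make it $1$. By Hilbert's Theorem 90, $\theta=\sigma(\xi)/\xi$. Then $\xi V$ is $\sigma$-stable, so it is spanned over $F$ by its fixed points, which form an ideal of $\cO$.

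Suppose next that $I\cO_F=\xi I'\cO_F$ for ideals $I,I'$ of $\cO$. Then $\sigma(\xi)/\xi$ is a constant of norm $1$. After multiplying $\xi$ by a constant we have $\xi\in E$, and taking fixed points gives $I=\xi I'$.
\end{proof}

\subsection*{{\bf Proof of Theorem \ref{thm-main}:}}

For a nonzero square $b$, put
$$
J(b)=\sum_{\lambda\in\Lambda}\omega_\lambda\,\epsilon(\lambda b),
$$
where $\omega_\lambda=\eta(P_b(\lambda))$ for type I and $\omega_\lambda=1$ for type II. Only roots of $\Delta_b$ contribute, so $|J(b)|\le\min(n,\rho)$. At such a root $\omega_\lambda=\pm1$. We now combine (\ref{eqn-weight}) with Lemma \ref{lem-walsh}, noting that $\epsilon$ vanishes on nonsquares.
\begin{itemize}
\item For type I, the codewords $\bc_{\pm a}$ have weight $w_{J(b)}$, where $b=4aa_{-1}$.
\item For type II and even $h$, the weight of $\bc_b$ is $w_{J(b)}$ if $b$ is a square, and $w_0$ otherwise.
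\item For type II and odd $h$, the weight of $\bc_b$ is $w_{J(b)}$ if $b$ is a square. Multiplication by a nonsquare of $\gf(q)$ preserves weights and exchanges the squares and nonsquares of $F^*$.
\end{itemize}
All these weights are positive because $\rho<e^g$, so the dimension is $m$. In each case,
\begin{equation}\label{eqn-AJ}
A_{w_j}=\frac{q-1}{\rho}\,|\{b:\eta(b)=1,\ J(b)=j\}|\qquad(j\ne0).
\end{equation}

Fix $\Delta\in\cD$. By Lemma \ref{lem-classes}, the elements $b$ with $\Delta_b=\Delta$ correspond to the elements of the groups $\Pic(K[X][\sqrt\delta])$ with $\delta=\Delta/d^2$. Fix $d$ as well. Regarding an ideal of $K[X][\sqrt\delta]$ as an ideal of $K[X][\sqrt\Delta]$ multiplies its form $\varphi$ by $d$. So $\gamma_\lambda=0$ on this group if $d(\lambda)=0$. For the other $t$ roots $\lambda\in\Lambda$ of $\Delta$, we have $\gamma_\lambda=\eta(d(\lambda))\gamma'_\lambda$, where $\gamma'_\lambda$ is the character attached to $\delta$. Taking the product over these $t$ roots,
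$$
Z^{J(b)}=\prod_\lambda\left(\frac{Z+Z^{-1}}2+\omega_\lambda\,\eta(d(\lambda))\,\gamma'_\lambda(I_b)\,\frac{Z-Z^{-1}}2\right).
$$

Expand the product and average over the group. By Lemma \ref{lem-genus}, the term of a nonempty subset $U$ survives only if $\Delta_0\Pi_U$ is a square. As $\Pi_U(0)$ is a square, this holds exactly when $\Delta$ is special and $U$ is the set of roots of $\Delta_0$. (If $d$ vanishes at one of these roots, there is no such term, and $\kappa=0$.) Thus the average is $G_{\Delta,d}(Z)$, provided that $\prod_{\lambda\in U}\omega_\lambda=1$ for this $U$.

This last point needs proof only for type I. Write $P=cP^*$ with $P^*$ monic, and note that $P^*$ is prime to $X\Delta$. The second equality in (\ref{eqn-symbol}) holds for all $\lambda\in K$ and, with the Jacobi symbol, for all monic $\pi$. Therefore
$$
\prod_{\lambda\in U}\eta(P^*(\lambda))=\left(\frac{\Pi_U}{P^*}\right)=\left(\frac{\Delta}{P^*}\right)
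=\left(\frac{-4\nu X^n}{P^*}\right)=\left(\frac{-X}{P^*}\right)=\eta(P^*(0))=\eta(c).
$$
Since $|U|=s$ is odd, $\prod_{\lambda\in U}\omega_\lambda=\eta(c)^{s+1}=1$.

Each pair $(\Delta,d)$ hence contributes $\cl(\Delta/d^2)G_{\Delta,d}(Z)$ to the sum of $Z^{J(b)}$ over the nonzero squares $b$. Together with (\ref{eqn-AJ}), this proves the theorem. \hfill$\Box$

\subsection{The minimum distance and the number of weights}

We have $\sum_b\hat f(b)=e^n$. For $\lambda\in K^*$ we also have
$$
\sum_b\hat f(b)\hat f(\lambda b)=e^n\sum_x\psi((1-\lambda)f(x)),
$$
which is $e^{2n}$ for $\lambda=1$ and $0$ otherwise. By (\ref{eqn-weight}), the first three power moments are
\begin{equation}\label{eqn-moments}
\sum_jA_{w_j}=e^n-1,\qquad\sum_jjA_{w_j}=(q-1)e^g,\qquad\sum_jj^2A_{w_j}=(q-1)e^{2g}.
\end{equation}

\begin{corollary}\label{cor-weights}
Let $\tau$ be the largest number of distinct roots in $\Lambda$ of a member of $\cD$.
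\begin{enumerate}
\item The minimum distance of $\C_D$ is $w_\tau$, and $\min(g+1,\rho)\le\tau\le\min(n,\rho)$. In particular, it is $w_\rho$ if $n\ge2\rho-1$.
\item If $n\ge2\rho+1$, then $\C_D$ has exactly $2\rho+1$ nonzero weights, namely all $w_j$ with $|j|\le\rho$.
\item The weights $w_0$ and $w_{\pm1}$ always occur. The code has exactly three nonzero weights if and only if $q=3$ and either $h$ is odd or $f$ has type I. In that case
$$
A_{w_{\pm1}}=3^{m-h}\pm3^{(m-h)/2},\qquad A_{w_0}=3^m-2\cdot3^{m-h}-1.
$$
\end{enumerate}
\end{corollary}

\begin{proof}
Each $G_{\Delta,d}$ is an average of powers of $Z$, so it has nonnegative coefficients. Its degree is at most $t$. For $d=1$ we have $\kappa\in\{0,1\}$, and the coefficient of $Z^t$ is positive. Hence the minimum distance is $w_\tau$.

For each $\lambda\in\Lambda$, choose $r(\lambda)\in K$ with $r(\lambda)^2=\lambda^n$. On a set of $\min(g+1,\rho)$ points of $\Lambda$, let $L$ be the Lagrange interpolation polynomial of the values $\pm r(\lambda)$. Changing one sign changes $L(0)$, so we may assume $L(0)\ne0$. Then $(L^2-X^n)/L(0)^2$ lies in $\cD$ and vanishes at these points. This proves the first part.

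Next, $\Delta\in\cD$ is determined by $\Delta_0$. Indeed, in the maximal order $K[X][\sqrt{\Delta_0}]$, the element $Y$ generates the $n$th power of one of the two primes above $X$. This determines $Y$ up to conjugation and a constant, and $P(0)=1$ fixes the constant.

Let $g\ge\rho$ and $S\subseteq\Lambda$. Take $4\nu=1$, and prescribe $P(0)=1$, $P(\lambda)=\pm r(\lambda)$ on $S$, and $P(\lambda)=0$ on $\Lambda\setminus S$. This gives at least $2^{|S|}$ members of $\cD$ whose set of roots in $\Lambda$ is $S$. At most $2^{|S|}-1$ of them are special. For any other one, $G_{\Delta,1}=((Z+Z^{-1})/2)^{|S|}$. Letting $|S|$ run from $0$ to $\rho$ proves the second part.

For the third part, the members of $\cD$ with $\Delta(1)=0$ correspond to the $(e-1)e^{g-1}$ polynomials $P$ with $P(1)\ne0$. Such a member vanishes at $\lambda\in\Lambda\setminus\{1\}$ if and only if $P(\lambda)=\pm r(\lambda)P(1)$. Neither equation holds for both $P=1$ and $P=1+X$, so each has at most $e^{g-1}$ solutions. As $2\rho\le e-1$, at least
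$$
e^{g-1}\big(e-1-2(\rho-1)\big)\ge2
$$
members of $\cD$ have $1$ as their only root in $\Lambda$. At most one is special, so $w_1$ and $w_{-1}$ occur. The weight $w_0$ occurs by (\ref{eqn-moments}), since $(q-1)e^{2g}<e^n-1$. There are thus exactly three nonzero weights if and only if $\tau=1$. By the first part this means $\rho=1$, and then (\ref{eqn-moments}) gives the multiplicities.
\end{proof}

For $n=3$ and type II, the last part contains \cite[Theorem 15]{Ding15}.

\begin{example}
Let $q=n=3$ and $h=1$. The members of $\cD$ vanishing at $1$ are $(1-X)^3$ and $(1-X)(1+X^2)$, with class numbers $3$ and $6$. Only the first is special. The nonconstant part of (\ref{eqn-main}) is $2(3Z+3(Z+Z^{-1}))$. So the weight enumerator is $1+12Z^2+8Z^3+6Z^4$, in agreement with the computation reported in \cite{Ding15}.
\end{example}

\begin{example}
Let $q=3$, $n=5$ and $h=1$. Six members of $\cD$ vanish at $1$. Those with
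$$
P=1,\quad 1+X,\quad 1+X^2,\quad 1+2X+X^2,\quad 1+2X+2X^2
$$
are not special, and have class numbers $10,20,10,20,10$. The sixth is $(1-X)(1+X^2)^2$, whose two choices of $d$ contribute $10Z+Z^{-1}$. The nonconstant part of (\ref{eqn-main}) is $90Z+72Z^{-1}$. Hence $\C_D$ is a $[40,5,24]$ code with weight enumerator $1+90Z^{24}+80Z^{27}+72Z^{30}$, as (\ref{eqn-moments}) also shows.
\end{example}

\section{Linear codes from the Helleseth--Kumar--Martinsen difference sets and their analogues}

In this section $n=3$, so $w_j=q^{3h-2}-jq^{2h-2}$. For $v\in K\setminus\{0,\pm1,-2,-1/2\}$, let $N_v$ be the number of $K$-rational points, including the point at infinity, of the elliptic curve
\begin{equation}\label{eqn-Ev}
W^2=(1-X)(1-v^2X)(1-(1+v)^2X).
\end{equation}
Define
$$
B_3=\frac{q-1}{24}\sum_{\substack{v\in\gf(q)\\ v\ne0,\pm1,-2,-1/2}}N_v,\qquad
B_2=\frac{q-1}{8}\sum_{\substack{v\in K\setminus\gf(q)\\ v^2\in\Lambda}}N_v.
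$$
Let $B_1=(q-1)(e-\eta(-3))/2$ if $p>3$, and $B_1=0$ if $p=3$. Note that $B_2=0$ unless $f$ has type II and $h$ is even.

\begin{table}[ht]
\centering
\caption{The weight distribution of the codes of Theorem \ref{thm-cubic}, where $e=q^h$}\label{tab-cubic}
\begin{tabular}{|c|c|}\hline
Weight $w$ & Multiplicity $A_w$\\ \hline
$0$ & $1$\\ \hline
$q^{3h-2}-3q^{2h-2}$ & $B_3$\\ \hline
$q^{3h-2}-2q^{2h-2}$ & $B_2+B_1$\\ \hline
$q^{3h-2}-q^{2h-2}$ & $(q-1)(e^2+e)/2-6B_3-4B_2-3B_1$\\ \hline
$q^{3h-2}$ & $e^3-1-(q-1)e^2+8B_3+6B_2+3B_1$\\ \hline
$q^{3h-2}+q^{2h-2}$ & $(q-1)(e^2-e)/2-3B_3-4B_2-B_1$\\ \hline
$q^{3h-2}+2q^{2h-2}$ & $B_2$\\ \hline
\end{tabular}
\end{table}

\begin{theorem}\label{thm-cubic}
Let $n=3$. For every odd $q$, every $h\geq1$ and both types, $\C_D$ is a $[(q^{3h-1}-1)/(q-1),\,3h]$ code with the weight distribution of Table \ref{tab-cubic}.
\end{theorem}

\begin{proof}
By (\ref{eqn-moments}), it suffices to find $A_{w_j}$ for $|j|\ge2$. Only pairs $(\Delta,d)$ with $t\ge2$ contribute, and these have $d=1$.

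Let $\lambda\ne\mu$ be roots of $\Delta\in\cD$ in $\Lambda$. Since $P(\lambda)^2=4\nu\lambda^3\neq0$,
$$
\Delta(\lambda X^2)=\big(P(\lambda X^2)-P(\lambda)X^3\big)\big(P(\lambda X^2)+P(\lambda)X^3\big).
$$
The first factor has constant term $1$ and no linear term. It vanishes at $1$ and at exactly one square root $1/v$ of $\mu/\lambda$. So it equals $(1-X)(1-vX)(1+(1+v)X)$, and $\Delta(\lambda X)$ is the right side of (\ref{eqn-Ev}). Conversely, that right side is
$$
(1-(1+v+v^2)X)^2-v^2(1+v)^2X^3,
$$
which lies in $\cD$ when $v\ne0,-1$. The triples $(\Delta,\lambda,\mu)$ therefore correspond bijectively to the pairs $(\lambda,v)\in\Lambda\times K$ with $v^2\in\Lambda\setminus\{1\}$.

The third root $\lambda/(1+v)^2$ lies in $\Lambda$ if and only if $v\in\gf(q)$. If $\Delta$ is squarefree, then $\cl(\Delta)=N_v$. There are three cases.
\begin{itemize}
\item If $v\in\gf(q)\setminus\{0,\pm1,-2,-1/2\}$, then $\Delta$ is special with $t=s=3$, and $G_{\Delta,1}=(Z^3+3Z^{-1})/4$. Each such $\Delta$ arises from six pairs. This case contributes $B_3$ to $A_{w_3}$.
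\item If $v\notin\gf(q)$, then $\Delta$ is squarefree and not special, and $G_{\Delta,1}=(Z^2+2+Z^{-2})/4$. Each such $\Delta$ arises from two pairs. This case contributes $B_2$ to each of $A_{w_2}$ and $A_{w_{-2}}$.
\item If $v\in\{-2,-1/2\}$, then $p>3$ because $v^2\neq1$. The polynomials obtained are $(1-X/\alpha)^2(1-4X/\alpha)$ with $\alpha\in\Lambda$. They are special with $t=2$ and $s=1$, so $G_{\Delta,1}=(Z^2+1)/2$. The curve $W^2=\Delta$ is a nodal cubic, and its group of nonsingular points has order $\cl(\Delta)=e-\eta(-3)$. This case contributes $B_1$ to $A_{w_2}$.
\end{itemize}
Thus $A_{w_3}=B_3$, $A_{w_2}=B_2+B_1$, $A_{w_{-2}}=B_2$ and $A_{w_{-3}}=0$. Substitution in (\ref{eqn-moments}) gives the other three entries.
\end{proof}

In characteristic $3$ with $q>3$ and odd $h$, we have $B_1=B_2=0<B_3$, so these are four-weight codes. For $q=3$ we obtain the case left open in \cite{Ding15}.

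\begin{corollary}\label{cor-even}
Let $h$ be even, let $D$ be given by (\ref{eqn-HKM}), and put
$$
B=\frac{3^h+1-(-1+\sqrt{-2})^h-(-1-\sqrt{-2})^h}{2}.
$$
Then $\C_D$ is a five-weight ternary code with parameters
$$
\left[\frac{3^{3h-1}-1}{2},\ 3h,\ 3^{3h-2}-2\cdot3^{2h-2}\right]
$$
and the weight distribution of Table \ref{tab-even}.
\end{corollary}

\begin{table}[ht]
\centering
\caption{The weight distribution of the codes of Corollary \ref{cor-even}}\label{tab-even}
\begin{tabular}{|c|c|}\hline
Weight $w$ & Multiplicity $A_w$\\ \hline
$0$ & $1$\\ \hline
$3^{3h-2}-2\cdot3^{2h-2}$ & $B$\\ \hline
$3^{3h-2}-3^{2h-2}$ & $3^{2h}+3^h-4B$\\ \hline
$3^{3h-2}$ & $3^{3h}-2\cdot3^{2h}-1+6B$\\ \hline
$3^{3h-2}+3^{2h-2}$ & $3^{2h}-3^h-4B$\\ \hline
$3^{3h-2}+2\cdot3^{2h-2}$ & $B$\\ \hline
\end{tabular}
\end{table}

\begin{proof}
Here $B_1=B_3=0$, and the sum for $B_2$ runs over the two square roots $v$ of $-1$. For these, (\ref{eqn-Ev}) reads $W^2=(1-X^2)(1+vX)$. Replacing $X$ by $X/v$ gives $W^2=(1+X^2)(1+X)$. This curve has six points over $\gf(3)$, so its Frobenius eigenvalues are $-1\pm\sqrt{-2}$. Hence $N_v=2B$ and $B_2=B>0$. The other three weights occur by Corollary \ref{cor-weights}.
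\end{proof}

\begin{example}
For $h=2$ we have $B=6$. The code of Corollary \ref{cor-even} has parameters $[121,6,63]$ and weight enumerator
$1+6Z^{63}+66Z^{72}+602Z^{81}+48Z^{90}+6Z^{99}$.
\end{example}

\begin{example}
Let $q=7$ and $h=1$. The sum for $B_3$ runs over $v\in\{2,4\}$, and both curves are $W^2=1-X^3$, with $12$ points. So $(B_1,B_2,B_3)=(18,0,6)$. The code of Theorem \ref{thm-cubic} has parameters $[8,3,4]$ and weight enumerator $1+6Z^4+18Z^5+78Z^6+150Z^7+90Z^8$.
\end{example}

\section{Concluding remarks}

The three-weight property in \cite{Ding15} is the case $\rho=1$ of Theorem \ref{thm-main}, in which at most one Walsh value in (\ref{eqn-weight}) is nonzero. For $\rho\ge2$ there are more weights, and the moments (\ref{eqn-moments}) no longer suffice. Corollary \ref{cor-even} shows that the multiplicities are then not polynomials in $q^h$ in general. Class numbers of imaginary quadratic orders over $\mathbb Z$ play a similar role for the duals of the Melas and Zetterberg codes \cite{SV}. Semilinear matrix products such as $M_b$ are a known tool for counting the roots of projective polynomials \cite{MS}.

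Two limitations should be noted. For $n\ge5$ and $\rho\ge2$, the multiplicities are given as finite sums of class numbers, and we do not have a closed form for them. Also, the integer $\tau$ in the minimum distance has been evaluated only for $n=3$ and for $n\ge2\rho-1$. This covers every ternary code in the family, and all but finitely many $n$ for each other alphabet. An explicit value of $\tau$ in the remaining range would be of interest.

\end{document}
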